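\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rr}{\mathbb R}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\g}{\mathfrak g}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\dd}{\mathrm d}
\newcommand{\s}{\mathbf s}
\newcommand{\tg}{\mathbf t}
\newcommand{\tto}{\rightrightarrows}
\newcommand{\wmc}{\omega_{\mathrm{MC}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title[Complete solutions as principal bundles]
{Complete Solutions of Cartan's Realization Problem as Principal Bundles}
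\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fernandes and Struchiner on the global
solutions of Cartan's realization problem: complete solutions exist over a leaf
exactly when the $G$-structure algebroid is $G$-integrable there, and the
strongly complete ones are the source fibers of the $G$-integrations. We show
directly that a cover of any complete solution is a principal bundle over the
leaf. No integrability theory for Lie algebroids is used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

This paper gives an elementary proof of the main theorem of Fernandes and
Struchiner \cite{FS}, which describes the global solutions of the following
problem.

\begin{problem}[{\bf Cartan's Realization Problem}]
Fix a group $G\subset\GL(n,\Rr)$, a $G$-manifold $X$ with infinitesimal action
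$\psi$, and equivariant maps $c$, $R$, $F$ prescribing torsion, curvature and
the derivatives of the invariants. Find the $G$-structures $P\to M$ over
orbifolds, with tautological form $\theta$, connection $\omega$ and an
equivariant map $h:P\to X$, such that
\[
\left\{
\begin{array}{l}
\dd\theta=c(h)(\theta\wedge\theta)-\omega\wedge\theta,\\
\dd\omega=R(h)(\theta\wedge\theta)-\omega\wedge\omega,\\
\dd h=F(h,\theta)+\psi(h,\omega).
\end{array}
\right.
\]
\end{problem}

Bryant \cite[Appendix]{Bryant} pointed out that the compatibility conditions of
such a system define a Lie algebroid $A\to X$. Fernandes and Struchiner keep
track of the group, which makes $A$ a {\bf $G$-structure algebroid with
connection}, and they call a groupoid integrating $A$ together with the group a
{\bf $G$-integration}. A connected solution maps into one leaf $L$ of $A$. If it
maps onto $L$, it is called {\bf complete} when the flows of sections of $A$
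lift to it, and {\bf strongly complete} when its local symmetries extend
globally. Precise definitions are in Section~\ref{sec:def}.

The following statement contains Theorems 0.5 and 0.6 of \cite{FS}, together
with the existence of the canonical $G$-integration over a leaf. As there, $G$
is compact and connected.

\begin{theorem}\label{thm:main}
Let $A\to X$ be a $G$-structure algebroid with connection and let $L$ be a leaf.
\begin{enumerate}[(i)]
\item A complete solution covering $L$ exists if and only if $A|_L$ is
$G$-integrable.
\item The strongly complete solutions covering $L$ are, up to isomorphism, the
source fibers of the $G$-integrations of $A|_L$. A solution is complete if and
only if it is covered by a strongly complete one.
\item If $A|_L$ is $G$-integrable, it has a $G$-integration $\Sigma$, unique up
to isomorphism, whose orbifolds $\s^{-1}(x)/G$ are $1$-connected. This groupoid
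covers every source-connected $G$-integration. Every $1$-connected complete
solution covering $L$ is isomorphic to a source fiber of $\Sigma$, and the
isomorphisms between source fibers are the right translations.
\end{enumerate}
\end{theorem}

The proof of (i) in \cite{FS} has two stages. First $A|_L$ is integrated,
ignoring $G$, by a theorem of Crainic and Fernandes \cite[Corollary 7]{CF2} that
rests on the groupoid of $A$-paths \cite{CF1}. Then this groupoid is divided by
its $G$-monodromy groups, which have to be defined and shown to be central,
normal and discrete. Part (iii) uses Lie's second theorem for algebroids and
homotopy sequences of stack fibrations, and part (ii) uses the description of
symmetry groups in \cite{FS1}. \'Alvarez \cite{Alvarez} later found a
finite-dimensional proof of the theorem behind the first stage, by means of
monodromy groupoids of foliations and double Lie groupoids. His argument also
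applies to intransitive algebroids, but it does not involve $G$ and so does not
replace the second stage.

Here both stages are replaced by two observations.
\begin{enumerate}[(a)]
\item If $P$ and $Q$ are solutions and $Q$ is complete, then $P\times_LQ\to P$
has a flat connection whose horizontal sections are the morphisms $P\to Q$.
\item This connection has no holonomy along the $G$-orbits, because $G$ acts on
both factors.
\end{enumerate}
If $P/G$ is $1$-connected, every loop in $P$ is homotopic to a loop in an orbit,
so the flat bundle is trivial. For $Q=P$ the trivialization says that $P\to L$
is a principal bundle for the group of symmetries. Its gauge groupoid is the
required $G$-integration.

The tools are classical. Finding maps through their graphs is Cartan's
technique. When $L$ is a point and $G$ is trivial, our argument is the usual
recognition of a Lie group from a complete Maurer--Cartan form
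\cite[Chapter 3]{Sharpe}. The foliation in (a) is the one used by \'Alvarez, who
shows that its leaves are coverings, and the local form of the graph argument
for realizations goes back to Cartan (see \cite{FS1}). The gauge groupoid of the
symmetry group already appears in \cite{FS}, for strongly complete solutions and
for complete metrics. Our contribution is to see that, with (b), these tools
prove the whole theorem.

Section~\ref{sec:prelude} shows the argument in an example and
Section~\ref{sec:def} fixes the definitions. The proof occupies
Sections~\ref{sec:morphisms} and~\ref{sec:solutions}. Section~\ref{sec:example},
which the proof does not use, exhibits a problem with local solutions but no
complete one. It shows that the \emph{local} $G$-integrability asserted in
\cite[Theorem 0.3]{FS} can fail.

\section{Prelude: the flat torus}\label{sec:prelude}

For flat oriented metrics one has $G=\SO(n)$, the leaf is a point, and $A$ is
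the Lie algebra of Euclidean motions. The frame bundle
$Q=(\Rr^n/\Zz^n)\times\SO(n)$ of a flat torus is a complete solution. For
$n\ge2$ it has too few symmetries to be a source fiber. Its universal cover has
enough symmetries, but $G$ no longer acts on it.

The right cover lies in between. We have $\pi_1(Q)=\Zz^n\times\pi_1(G)$, and we
keep the second factor, which comes from an orbit. This gives
$P=\Rr^n\times\SO(n)$. The group $G$ still acts, the symmetries of $P$ act
simply transitively, and they form the Euclidean group, which is a
$G$-integration of $A$. The general proof follows the same steps.

\section{$G$-realizations and $G$-integrations}\label{sec:def}

In this section we recall the notions of \cite{FS} in the form in which we use
them.
\medskip

{\bf Convention.} The group $G\subset\GL(n,\Rr)$ is compact and connected, and
it acts on the right. Realizations are connected and groupoids are
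source-connected (see Remark~\ref{rem:hyp}).

\subsection{$G$-realizations}

A {\bf $G$-structure algebroid with connection}, trivialized by its tautological
and connection forms, is a Lie algebroid $A=X\times(\Rr^n\oplus\g)$ on which $G$
acts by the automorphisms
\[ (x,u,\alpha)g=(xg,\,g^{-1}u,\,\Ad_{g^{-1}}\alpha). \]
The constant sections $i(\alpha)=(0,\alpha)$ are required to give an algebroid
morphism $X\rtimes\g\to A$, and the derivations $[i(\alpha),-]$ to generate the
action. We fix a leaf $L$ and \emph{from now on write $A$ for $A|_L$}, so that
the anchor $\rho:A\to TL$ is onto.

\begin{definition}
A {\bf $G$-realization} is a $G$-manifold $P$ with an equivariant Lie algebroid
morphism $\Phi:TP\to A$, over a map $h:P\to L$, which is invertible on each
fiber and sends the generator $\alpha_P$ of the action to $i(\alpha)$ for all
$\alpha\in\g$.
\end{definition}

The components of $\Phi$ are $(h,\theta,\omega)$, and the morphism condition is
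the system in the Introduction. So $G$-realizations are the solutions, and we
use the two words interchangeably. Each section $\xi$ of $A$ determines a vector
field $\xi_P$ by $\Phi(\xi_P)=\xi\circ h$. In these terms the morphism condition
reads
\begin{equation}\label{eq:action}
\dd h(\xi_P)=\rho(\xi)\circ h,\qquad [\xi_P,\eta_P]=[\xi,\eta]_P.
\end{equation}
In particular $h$ is a submersion.

The action on $P$ is locally free because $i$ is injective. The finite
stabilizer of a point acts on the normal space $\Rr^n$ of the orbit through
$G\subset\GL(n,\Rr)$, hence faithfully. By the slice theorem, $G$ therefore acts
\emph{freely on a dense open set}, and $P/G$ is an effective orbifold. Its
orbifold fundamental group is $\pi_1(P\times_GEG)$, which by the homotopy
sequence is the cokernel of the map $\pi_1(G)\to\pi_1(P,p)$ induced by
$g\mapsto pg$. Thus
\begin{equation}\label{eq:pi1}
P/G\text{ is $1$-connected}\iff \pi_1(G)\to\pi_1(P,p)\text{ is onto},
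\end{equation}
for one, and then for every, $p\in P$.

A {\bf morphism} is a smooth map $f:P\to Q$ with $\Phi_Q\circ\dd f=\Phi_P$. It
is a local diffeomorphism over $L$ and relates $\xi_P$ to $\xi_Q$. It is
equivariant because $G$ is connected. We also speak of morphisms defined on open
subsets of $P$. A {\bf cover} is a morphism that is a covering map. A
{\bf symmetry} is an invertible morphism $P\to P$, and a {\bf local symmetry} is
an invertible morphism between connected $G$-invariant open subsets of $P$.

\begin{definition}
A $G$-realization $P$ with $h(P)=L$ is called
\begin{enumerate}[(i)]
\item {\bf complete} if $(\xi_t)_P$ is a complete vector field for every
time-dependent section $\xi_t$ such that $\rho(\xi_t)$ is complete;
\item {\bf strongly complete} if every local symmetry is the restriction of a
symmetry;
\item {\bf homogeneous} if its symmetries act transitively on each fiber of $h$.
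\end{enumerate}
\end{definition}

The first two notions are those of \cite{FS}. The third is auxiliary.

\subsection{$G$-integrations}

Let $\cG\tto L$ be a Lie groupoid with algebroid $A$, source $\s$ and target
$\tg$. Its Maurer--Cartan form $\wmc:\ker\dd\s\to A$ is right translation to the
units. The bracket of $A$ is that of right-invariant vector fields, so $\wmc$ is
an algebroid morphism on each source fiber.

\begin{definition}
We call $\cG$ a {\bf $G$-integration} of $A$ if it carries a $G$-action that
preserves the source fibers, commutes with right translations, and induces the
given structure on $A$. The last condition means that $\wmc$ is equivariant and
$\wmc(\alpha_\cG)=i(\alpha)$. If such a $\cG$ exists, $A$ is
{\bf $G$-integrable}.
\end{definition}

The tautological and connection forms of $\cG$ are the two components of $\wmc$.
Each source fiber $(\s^{-1}(x),\wmc,\tg)$ is a $G$-realization, and right
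translations are isomorphisms between these realizations. Since $A$ is
transitive and $L$ is connected, $\cG$ is transitive.

\section{Construction of morphisms}\label{sec:morphisms}

\subsection{The graph of a morphism}

Let $P$ and $Q$ be $G$-realizations. On the manifold $Z=P\times_LQ$ consider the
distribution
\[ \cD=\{(v,w):\Phi_P(v)=\Phi_Q(w)\}. \]
It is spanned by the vector fields $(\xi_P,\xi_Q)$, so by \eqref{eq:action} it
is tangent to $Z$ and involutive. It projects isomorphically onto $TP$. A map
from an open subset of $P$ to $Q$ is a morphism exactly when its graph is an
integral manifold of $\cD$.

\begin{lemma}\label{lem:local}
If $h_P(p)=h_Q(q)$, some morphism defined near $p$ sends $p$ to $q$. Two
morphisms with the same connected domain that agree at one point are equal.
\end{lemma}

\begin{proof}
By Frobenius' theorem, exactly one germ of an integral manifold of dimension
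$\dim P$ passes through $(p,q)$, and it is a graph. This gives existence. It
also shows that the closed set where two morphisms agree is open.
\end{proof}

We need one standard fact about flat connections \cite{Ehresmann}. Let $Z\to P$
be a surjective submersion onto a connected manifold, and let $\cD$ be an
involutive complement to the fibers, along which every path in $P$ lifts from
every initial point. Then parallel transport along a path depends only on its
homotopy class with fixed ends. (During a homotopy, the endpoint of the lift
moves in the intersection of a leaf with a fiber, which is countable.)
Consequently, if transport around every loop at $p_0$ is the identity, parallel
transport gives a diffeomorphism $Z_{p_0}\times P\to Z$ over $P$ that takes the
slices $\{z\}\times P$ to the leaves of $\cD$.

\begin{prop}\label{prop:key}
Let $P$ and $Q$ be $G$-realizations, with $Q$ complete. Fix $p_0\in P$ and put
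$Q_0=h_Q^{-1}(h_P(p_0))$.
\begin{enumerate}[(i)]
\item If $P/G$ is $1$-connected, then for every $q\in Q_0$ there is a morphism
$f_q:P\to Q$ with $f_q(p_0)=q$.
\item Whenever all these morphisms $f_q$ exist, the map
\[ Q_0\times P\to P\times_LQ,\qquad (q,p)\mapsto(p,f_q(p)), \]
is a diffeomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
The projection $Z\to P$ is a surjective submersion because $h_Q$ is one. We
check that paths lift along $\cD$. Let $\gamma:[0,1]\to P$ be smooth and let
$(\gamma(0),q)\in Z$. Extend $a(t)=(\theta,\omega)(\dot\gamma(t))$ to a smooth
curve $a:\Rr\to\Rr^n\oplus\g$. Choose a compactly supported function $\chi$ on
$L$ that equals $1$ along $h_P\circ\gamma$, and set $\xi_t=\chi\,a(t)$. Then
$\rho(\xi_t)$ is complete and $\gamma$ is an integral curve of $(\xi_t)_P$. As
$Q$ is complete, the integral curve $\tilde\gamma$ of $(\xi_t)_Q$ starting at
$q$ is defined on $[0,1]$. Both curves project to the same integral curve of
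$\rho(\xi_t)$, so $(\gamma,\tilde\gamma)$ lies in $Z$ and is the required lift.

By the fact just recalled, it remains to show in each case that transport around
loops at $p_0$ is trivial. In case (ii) this is clear, since the graphs of the
$f_q$ are horizontal sections through all points of the fiber. In case (i), by
\eqref{eq:pi1}, it suffices to consider the loops $p_0\,g(t)$, where $g(t)$ is a
loop in $G$ based at the identity. The curve
\[ t\longmapsto\big(p_0\,g(t),\ q\,g(t)\big) \]
has velocity $(\alpha_P,\alpha_Q)$ with $\alpha=g(t)^{-1}\dot g(t)$, which lies
in $\cD$. So this curve is the lift, and it is closed.
\end{proof}

\subsection{Covers}

The next lemma is the usual lifting of a group action to a covering space
(compare \cite[Chapter I, \S9]{Bredon}).

\begin{lemma}\label{lem:cover}
Every $G$-realization $Q$ has a cover $P\to Q$ with $P/G$ $1$-connected. For any
cover $P\to Q$, the realization $P$ is complete if and only if $Q$ is.
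\end{lemma}

\begin{proof}
Let $N$ be the image of $\pi_1(G)\to\pi_1(Q,q_0)$, and let
$\pi:(P,p_0)\to(Q,q_0)$ be the connected covering with $\pi_*\pi_1(P,p_0)=N$.
The map $(p,g)\mapsto\pi(p)g$ sends $\pi_1(P\times G)$ into $N$, so it has a
lift $P\times G\to P$ taking $(p_0,e)$ to $p_0$. By uniqueness of lifts this is
an action. With $\Phi_P=\Phi_Q\circ\dd\pi$, the manifold $P$ is a
$G$-realization, and it satisfies \eqref{eq:pi1} by the choice of $N$. For the
last claim, note that under any cover $h_P$ and $h_Q$ have the same image, and
integral curves both project and lift.
\end{proof}

\section{Global solutions}\label{sec:solutions}

\subsection{Strongly complete solutions}

\begin{lemma}\label{lem:homog}
A homogeneous $G$-realization is complete.
\end{lemma}

\begin{proof}
Suppose that $\rho(\xi_t)$ is complete and that a maximal integral curve
$\gamma$ of $(\xi_t)_P$ stops at a finite time $T$. Extend $h\circ\gamma$ to an
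integral curve $y:\Rr\to L$ of $\rho(\xi_t)$. Since $h$ is onto, there is an
integral curve $\gamma_1$ of $(\xi_t)_P$, defined near $T$, with
$h(\gamma_1(T))=y(T)$. Then $h\circ\gamma_1=y$. For a time $t_0$ in both
domains, choose a symmetry $f$ with $f(\gamma_1(t_0))=\gamma(t_0)$. The integral
curve $f\circ\gamma_1$ continues $\gamma$ past $T$, a contradiction.
\end{proof}

\begin{prop}\label{prop:fiber}
For a $G$-realization $P$ the following are equivalent:
\begin{enumerate}[(a)]
\item $P$ is isomorphic to a source fiber of a $G$-integration of $A$;
\item $P$ is homogeneous;
\item $P$ is strongly complete.
\end{enumerate}
\end{prop}

\begin{proof}
(a)$\Rightarrow$(b). The map $\tg:\s^{-1}(x)\to L$ is onto. If $\tg(p)=\tg(q)$,
right translation by $p^{-1}q$ is a symmetry taking $p$ to $q$.

(b)$\Rightarrow$(a). Let $H$ be the group of symmetries and fix $p_0\in P$. By
Lemma~\ref{lem:local} the action of $H$ is free, so $f\mapsto f(p_0)$ identifies
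$H$ with the fiber of $h$ through $p_0$. This makes $H$ a manifold. By
Lemma~\ref{lem:homog} and Proposition~\ref{prop:key}(ii), the map
\[ H\times P\to P\times_LP,\qquad (f,p)\mapsto(p,f(p)), \]
is a diffeomorphism. Hence the action is smooth, and so is the map
$\delta:P\times_LP\to H$ defined by $\delta(p,f(p))=f$. The formulas
$(ff')(p_0)=f(f'(p_0))$ and $f^{-1}=\delta(f(p_0),p_0)$ show that $H$ is a Lie
group. Local sections of $h$ now trivialize $P\to L$ as a principal $H$-bundle.

Consider its gauge groupoid
\[ \cG=(P\times P)/H\tto L,\qquad [p,q]\,[q,r]=[p,r], \]
whose algebroid is $TP/H$. Since $\Phi$ is $H$-invariant, it induces a vector
bundle isomorphism $TP/H\to A$ that takes $\xi_P$ to $\xi$. By \eqref{eq:action}
this is an isomorphism of Lie algebroids. Symmetries are equivariant, so
$[p,q]g=[pg,q]$ defines a $G$-action, which preserves the source fibers and
commutes with right translations. For each $q$, the map $p\mapsto[p,q]$
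identifies $P$ equivariantly with a source fiber, and it identifies $\Phi$ with
$\wmc$. Therefore $\cG$ is a $G$-integration and (a) holds.

(b)$\Rightarrow$(c). A local symmetry agrees with some symmetry at one point,
hence on its whole domain by Lemma~\ref{lem:local}.

(c)$\Rightarrow$(b). Let $h(p)=h(q)$. By Lemma~\ref{lem:local} there is an
injective morphism $\varphi:W\to P$, defined on a connected neighborhood of $p$,
with $\varphi(p)=q$. We need an invariant domain in order to apply (c). Since
$G$ acts freely on a dense open set, we can choose $r\in W$ such that both $r$
and $\varphi(r)$ have trivial stabilizer. Take an $n$-disk $S\subset W$ through
$r$, transverse to the orbit. Then $\varphi(S)$ is transverse to the orbit of
$\varphi(r)$. For $S$ small, both $(s,g)\mapsto sg$ and
$(s,g)\mapsto\varphi(s)g$ are open embeddings of $S\times G$, so
\[ sg\longmapsto\varphi(s)g \]
is an equivariant diffeomorphism between connected invariant open sets. At
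points of $S$ its differential agrees with $\dd\varphi$, both on $TS$ and on the
vectors $\alpha_P$. So it preserves $\Phi$ along $S$, and then everywhere by
equivariance. By (c) it extends to a symmetry $f$. As $f(r)=\varphi(r)$,
Lemma~\ref{lem:local} gives $f=\varphi$ on $W$, and so $f(p)=q$.
\end{proof}

\subsection{Complete solutions}

\begin{prop}\label{prop:1conn}
A complete $G$-realization $P$ with $P/G$ $1$-connected is homogeneous.
\end{prop}

\begin{proof}
If $h(p)=h(q)$, Proposition~\ref{prop:key}(i) gives morphisms $f,f':P\to P$ with
$f(p)=q$ and $f'(q)=p$. By Lemma~\ref{lem:local} they are inverse to each other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) A source fiber of a $G$-integration is homogeneous, hence complete by
Lemma~\ref{lem:homog}. Conversely, let $Q$ be complete. By Lemma~\ref{lem:cover}
it has a complete cover $P$ with $P/G$ $1$-connected. By
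Propositions~\ref{prop:1conn} and~\ref{prop:fiber}, $P$ is a source fiber of a
$G$-integration.

(ii) The first claim is Proposition~\ref{prop:fiber}. The cover $P$ just used is
strongly complete. Conversely, a strongly complete realization is complete by
Proposition~\ref{prop:fiber} and Lemma~\ref{lem:homog}, and so is any
realization that it covers.

(iii) If $A$ is $G$-integrable, the proof of (i) gives a $1$-connected complete
solution. It also shows that any such solution is a source fiber
$P=\s^{-1}(x)$ of a $G$-integration $\Sigma$. All source fibers of $\Sigma$ are
isomorphic, so all have $1$-connected quotient.

Let $\cG$ be any $G$-integration and let $Q$ be its source fiber over $x$.
Proposition~\ref{prop:key}(i) gives a morphism $f:P\to Q$ with $f(1_x)=1_x$. For
$k$ in the isotropy group $\Sigma_x$, the morphisms $p\mapsto f(pk)$ and
$p\mapsto f(p)f(k)$ agree at $1_x$, so they are equal. Hence
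\[ \Sigma\to\cG,\qquad pq^{-1}\mapsto f(p)f(q)^{-1}\quad(p,q\in P), \]
is a well-defined equivariant morphism of Lie groupoids. It preserves $\wmc$, so
it induces the identity on $A$ and is \'etale. Its image is an open subgroupoid
containing the units, so it is onto. It is the only morphism inducing the
identity on $A$, because any such morphism restricts to $f$ on $P$ by
Lemma~\ref{lem:local}. If $Q/G$ is also $1$-connected, there is a morphism in
the other direction, and by uniqueness the two are inverse. This proves that
$\Sigma$ is unique, and therefore that every $1$-connected complete solution is
a source fiber of this one groupoid.

Finally, by Lemma~\ref{lem:local}, an isomorphism $f:\s^{-1}(x)\to\s^{-1}(y)$
coincides with right translation by the arrow $f(1_x)$.
\end{proof}

\begin{remark}\label{rem:hyp}
The connectedness conventions lose nothing. In any $G$-integration, the
components of the units in the source fibers form a source-connected one. Each
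component of a complete realization is complete, since flows of compactly
supported sections carry any point of $L$ to any other. If $P$ is strongly
complete but disconnected, the proof of (c)$\Rightarrow$(b) still applies. The
images of the components are then open, and any two are equal or disjoint. It
follows that $P\cong P_1\times C$, with $P_1$ connected and homogeneous and $C$
countable. So $P$ is a source fiber of the product of the gauge groupoid of
$P_1$ with a cyclic group of cardinality $|C|$.
\end{remark}

\begin{remark}
If $A$ is $G$-integrable, Lemma~\ref{lem:cover} and
Proposition~\ref{prop:key}(i) show that every solution, complete or not, has a
cover that maps to a source fiber by a local isomorphism. This is the sense in
which the last assertion of \cite[Theorem 0.2]{FS} holds. The map need not be
injective, as the universal cover of the punctured Euclidean plane shows.
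\end{remark}

\section{A problem without complete solutions}\label{sec:example}

We finish by comparing Theorem~\ref{thm:main} with the local theory.

\subsection{Existence of local solutions}

Cartan's existence theorem for coframes says that each $x\in L$ lies in the
image of some fiberwise invertible algebroid morphism $\Phi_0:TW\to A$ (see
\cite[Appendix]{Bryant} and \cite{FS1}). Adding the group requires no
integration of $A$.

\begin{prop}\label{prop:localsol}
Each $x\in L$ lies in the image of a $G$-realization.
\end{prop}

\begin{proof}
The vector fields $i(\alpha)_W$ generate a locally free local action of $G$ on
$W$. The map $\Phi_0$ is equivariant for it, by \eqref{eq:action} and because
the derivations $[i(\alpha),-]$ generate the action on $A$. Take a small
$n$-disk $S\subset W$ transverse to the orbits, through a point over $x$. The
map $\kappa(s,g)=sg$ is a local diffeomorphism near $S\times\{e\}$. On
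$P=S\times G$, let $\Phi:TP\to A$ be the equivariant bundle map that equals
$\Phi_0\circ\dd\kappa$ along $S\times\{e\}$. By equivariance the two maps agree
near $S\times\{e\}$. So $\Phi$ satisfies the conditions for a $G$-realization
there, and by translation it satisfies them on all of $P$.
\end{proof}

\subsection{The example}

The following Lie algebra underlies Kowalski's locally homogeneous
$5$-manifolds that are not locally isometric to any homogeneous space
\cite{Kowalski}. Let $\epsilon=\mathrm{diag}(\sqrt{-1},-\sqrt{-1})/2\in\su(2)$,
let $V\subset\su(2)$ be the plane of off-diagonal matrices, and put
\[
A=\su(2)\oplus\su(2)\oplus\Rr,\qquad
\alpha_1=(\epsilon,0,1),\qquad \alpha_2=(0,\epsilon,\sqrt2).
\]
Then $A=\Rr^5\oplus\g$, where $\Rr^5=V\oplus V\oplus\Rr$ and
$\g=\langle\alpha_1,\alpha_2\rangle$. The automorphism
$\Ad\exp(a\alpha_1+b\alpha_2)$ fixes $\g$ and the summand $\Rr$, and it rotates
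the two planes by the angles $a$ and $b$. Thus $A$ is a $G$-structure algebroid
with connection over a point, for $G=\SO(2)\times\SO(2)\subset\SO(5)$.

A $G$-integration of $A$ would be a group
$(\SU(2)\times\SU(2)\times\Rr)/\Lambda$ with $\Lambda$ discrete. For $a,b\in\Zz$
the element $4\pi(a\alpha_1+b\alpha_2)$ exponentiates to the identity in $G$,
hence also in this group. So $\Lambda$ would contain all the points
\[ \big(I,\ I,\ 4\pi(a+b\sqrt2)\big),\qquad a,b\in\Zz, \]
which are dense in the last factor. Therefore $A$ is not $G$-integrable.

By Proposition~\ref{prop:localsol} this problem has local solutions, and by
Theorem~\ref{thm:main} it has no complete one. Since the base is a point,
restricting to a neighborhood of an orbit changes nothing. Hence
\cite[Theorem 0.3]{FS}, according to which every orbit has an invariant
neighborhood in its leaf over which $A$ is $G$-integrable, does not hold as
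stated in the version cited. The global theorem does not depend on that
statement.

\begin{thebibliography}{10}

\bibitem{Alvarez}
D.~\'Alvarez.
\newblock Complete {L}ie algebroid actions and the integrability of {L}ie
algebroids.
\newblock {\em ArXiv:2011.11823}.

\bibitem{Bredon}
G.~E. Bredon.
\newblock {\em Introduction to Compact Transformation Groups}.
\newblock Academic Press, New York, 1972.

\bibitem{Bryant}
R.~L. Bryant.
\newblock Bochner--{K}\"ahler metrics.
\newblock {\em J. Amer. Math. Soc.}, 14(3):623--715, 2001.

\bibitem{CF1}
M.~Crainic and R.~L. Fernandes.
\newblock Integrability of {L}ie brackets.
\newblock {\em Ann. of Math.}, 157:575--620, 2003.

\bibitem{CF2}
M.~Crainic and R.~L. Fernandes.
\newblock Integrability of {P}oisson brackets.
\newblock {\em J. Differential Geom.}, 66:71--137, 2004.

\bibitem{Ehresmann}
C.~Ehresmann.
\newblock Les connexions infinit\'esimales dans un espace fibr\'e
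diff\'erentiable.
\newblock In {\em Colloque de topologie (espaces fibr\'es), Bruxelles, 1950},
pages 29--55. Thone, Li\`ege, 1951.

\bibitem{FS1}
R.~L. Fernandes and I.~Struchiner.
\newblock The classifying {L}ie algebroid of a geometric structure {I}:
{C}lasses of coframes.
\newblock {\em Trans. Amer. Math. Soc.}, 366(5):2419--2462, 2014.

\bibitem{FS}
R.~L. Fernandes and I.~Struchiner.
\newblock The global solutions to a {C}artan's realization problem.
\newblock {\em ArXiv:1907.13614}. Theorem numbers refer to the arXiv text.

\bibitem{Kowalski}
O.~Kowalski.
\newblock Counter-example to the ``second {S}inger's theorem''.
\newblock {\em Ann. Global Anal. Geom.}, 8:211--214, 1990.

\bibitem{Sharpe}
R.~W. Sharpe.
\newblock {\em Differential Geometry: Cartan's Generalization of Klein's
Erlangen Program}, volume 166 of {\em Graduate Texts in Mathematics}.
\newblock Springer, New York, 1997.

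\end{thebibliography}

\end{document}
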